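\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\K{\mathcal{K}}
\def\Tsf{\mathsf{T}}
\def\Jsf{\mathsf{J}}
\def\Box{\operatorname{Box}}
\def\Cat{\operatorname{Cat}}
\def\Orb{\operatorname{Orb}}
\def\Hilb{\operatorname{Hilb}}
\def\Out{\operatorname{Out}}
\def\In{\operatorname{In}}
\def\a{\mathbf{a}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Johnson Statistics and the Monotonicity of\\ Rational $q$-Catalan Numbers}
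\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong conjectured that, for fixed $a$, all of the rational $q$-Catalan numbers $\Cat(a,b)_q$ are generating functions of one periodic statistic on the root lattice of type $A_{a-1}$, and he established this for $a\leq 20$ by computer. We prove that these {\em Johnson statistics} exist for every $a$. It follows that $\Cat(a,c)_q-\Cat(a,b)_q$ has non-negative coefficients whenever $b<c$ are coprime to $a$, and that a 2015 conjecture of Paul Johnson is true. The main step is to realize each $q$-Catalan germ as the Hilbert series of a module built from the minors of a periodic matrix. We also prove Armstrong's monotonicity conjecture for non-coprime parameters, in a more general form involving $q$-multinomial coefficients.
\end{abstract}

{
\setlength{\parskip}{0pt}
\tableofcontents
}

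\section{Introduction}

Let $a\geq 2$ and $b\geq 1$ be coprime integers, and write $[n]_q=(1-q^n)/(1-q)$. The {\em rational $q$-Catalan number} is
\begin{equation*}
\Cat(a,b)_q=\frac{1}{[a]_q}\sqbinom{a-1+b}{a-1}_q.
\end{equation*}
Haiman \cite[Section 2.5]{haiman} showed that this is a polynomial with non-negative coefficients. Other proofs use the unimodality of $q$-binomial coefficients \cite{rsw} or the rational shuffle theorem \cite{mellit}. These arguments treat one value of $b$ at a time, but examples suggest that the polynomials grow with $b$. For instance,
\begin{equation*}
\Cat(4,5)_q-\Cat(4,3)_q=q^4+q^5+q^6+q^7+2q^8+q^9+q^{10}+q^{12}.
\end{equation*}

Armstrong \cite{armstrong}, developing ideas of Johnson \cite{johnson}, proposed an explanation in terms of lattice points. For $\x$ in the weight lattice $\L=\ZZ^{a-1}$, put
\begin{equation*}
|\x|=x_1+\cdots+x_{a-1},\qquad \Tsf(\x)=x_1+2x_2+\cdots+(a-1)x_{a-1}.
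\end{equation*}
The function $\Tsf$ is the {\em tilted height}, and the {\em root lattice} $\R$ consists of the points whose height is divisible by $a$. Let $b\Delta=\{\x\in\NN^{a-1}:|\x|\leq b\}$. A {\em Johnson statistic} is a function $\Jsf:\R\to\ZZ$ such that
\begin{itemize}
\item (Periodic) $\Jsf(\x+a\y)=\Jsf(\x)+a\Tsf(\y)$ for all $\x\in\R$ and $\y\in\L$;
\item (Catalan) $\sum_{\x\in\R\cap b\Delta}q^{\Jsf(\x)}=\Cat(a,b)_q$ for all $b\geq 1$ coprime to $a$.
\end{itemize}
The main conjecture of \cite{armstrong} is that such a function always exists, and it is proved there for $a\leq 20$.\footnote{Statement numbers from \cite{armstrong} refer to the revised version of that paper.} We prove it in general.

\begin{theorem}\label{thm:johnson}
There is a Johnson statistic for every $a\geq 2$. In particular, if $1\leq b<c$ are both coprime to $a$ then
\begin{equation*}
\Cat(a,c)_q-\Cat(a,b)_q\in\NN[q].
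\end{equation*}
\end{theorem}

This settles Conjectures 7.2 and 1.1 of \cite{armstrong}. It also gives Johnson's original conjecture \cite[Conjecture 4.6]{johnson}; see Corollary \ref{cor:age}. The theorem comes from a statement about finitely many lattice points. Consider the {\em fundamental box} and its slices,
\begin{equation*}
\Box=\{0,1,\ldots,a-1\}^{a-1},\qquad \Box[m,n]=\{\x\in\Box: m\leq|\x|\leq n\},
\end{equation*}
and write $(Y)_q=\sum_{\x\in Y}q^{\Tsf(\x)}$ for a finite set $Y\subseteq\L$.

\begin{theorem}\label{thm:germs}
Let $a\geq 2$, and let $b<c$ be any integers coprime to $a$. Then
\begin{equation*}
\frac{1}{[a]_q}\,(\Box[b+1,c])_q\in\NN[q].
\end{equation*}
\end{theorem}

When no integer strictly between $b$ and $c$ is coprime to $a$, this quotient is called a {\em $q$-Catalan germ}. Thus Theorem \ref{thm:germs} proves Conjecture 8.4 of \cite{armstrong}, as well as the equivalent Conjecture 9.2 on standard partitions.

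Our third result removes the coprimality hypothesis from the monotonicity statement. For $a,b\geq 1$ and $k\geq 0$, let
\begin{equation*}
\Cat(a,b;k)_q=\frac{1}{[a+b]_q}\sum_{d\mid\gcd(a,b)}\ \sum_{\ell\mid\gcd(d,k)}\mu(d/\ell)\,[\ell]_q\sqbinom{(a+b)/d}{a/d}_{q^d},
\end{equation*}
where $\mu$ is the M\"obius function. These polynomials go back to Reiner, Stanton and White \cite{rsw}, and they reduce to $\Cat(a,b)_q$ in the coprime case. The following is Conjecture 11.1 of \cite{armstrong}.

\begin{theorem}\label{thm:noncoprime}
If $1\leq b<c$ and $\gcd(a,b)=\gcd(a,c)$, then for every $k\geq 0$ we have
\begin{equation*}
\Cat(a,c;k)_q-\Cat(a,b;k)_q\in\NN[q].
\end{equation*}
\end{theorem}

The non-negativity of each individual polynomial $\Cat(a,b;k)_q$ was conjectured in \cite{rsw} and recently proved by Prellberg \cite{prellberg}, using semi-invariants of binary forms. His paper mentions the monotonicity question but does not treat it. As far as we know, the cases $a\leq 20$ in \cite{armstrong} were the best previous result on Theorems \ref{thm:johnson} and \ref{thm:germs}.

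Here is the idea of the proof. We build a graded module $N$ over $\CC[\tau_1,\ldots,\tau_a]$, where $\deg\tau_r=r$, that is free over $\CC[\tau_a]$ with a basis indexed by $\Box[b+1,c]$. If multiplication by $\tau_1$ is injective on $N$, then $N/\tau_1N$ has Hilbert series
\begin{equation*}
\frac{1-q}{1-q^a}\,(\Box[b+1,c])_q,
\end{equation*}
and we are done. The module comes from an infinite matrix of period $a$. Its minors account for the simplices $b\Delta$ and $c\Delta$, and its determinant over one period accounts for the box (Sections \ref{sec:periodic} and \ref{sec:basis}). The injectivity of $\tau_1$ is reduced to finding enough disjoint cycles in a Cayley digraph of $\ZZ/a\ZZ$ (Sections \ref{sec:cycles} and \ref{sec:hsop}). That is where coprimality is used.

Several ingredients have precedents. Proving positivity with a homogeneous system of parameters is the method of Haiman and Kraft \cite{haiman}. Constructing such a system generically, one coordinate torus at a time, is familiar from weighted projective geometry; see Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{gly}, and see Yang and Zhong \cite{yz}, who combine this with Kneser's theorem. Those two papers concern polynomials given by product formulas, whereas the germs are alternating sums of such products. Our rectangular band matrices are modeled on the ones in Heine--Stieltjes theory \cite{shapiro}. Proposition \ref{prop:paths} is a variant of Mader's theorem on openly disjoint cycles \cite{mader}, whose connection with sumsets was explained by Hamidoune \cite{hamidoune}. Finally, the passage from Theorem \ref{thm:germs} to Theorem \ref{thm:johnson} is due to Armstrong. No computer calculation is used.

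The strongest conjecture in \cite{armstrong}, on partitions of the slices into saturated chains, is not proved here. See Section \ref{sec:questions}.

\section{Notation and standard results}\label{sec:tools}

We use the standard identity $(b\Delta)_q=\sqbinom{a-1+b}{a-1}_q$, which holds because $\x\in b\Delta$ records the multiplicities of the parts of a partition in an $(a-1)\times b$ rectangle. All rings are graded polynomial rings over $\CC$ with variables of positive degree, a {\em form} is a homogeneous element, and $\Hilb$ denotes the Hilbert series. The grading defines an action of $\CC^\times$ on affine space, and the orbit of any nonzero point is one-dimensional. A property is {\em generic} if it holds on a non-empty Zariski open set.

Besides basic commutative algebra, we need four classical theorems.
\begin{itemize}
\item (Eagon--Northcott \cite{en}; see \cite[Appendix A2.6]{eisenbud}.) Consider a $p\times r$ matrix with $p\leq r$ that defines a homogeneous map of graded free modules. If its ideal $I$ of maximal minors is proper and has height at least $r-p+1$, then the Eagon--Northcott complex is a graded free resolution of the quotient by $I$. Consequently the Hilbert series of the quotient depends only on the degrees of the rows and columns.
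\item (Menger; see \cite[Chapter 7]{digraphs}.) Given two sets of vertices in a finite digraph, either there are $k$ vertex-disjoint directed paths from the first to the second, or some set of fewer than $k$ vertices meets every such path. A path may consist of a single vertex.
\item (Kneser; see \cite[Chapter 4]{nathanson}.) If $X,Y$ are non-empty subsets of a finite abelian group and $H$ is the stabilizer of $X+Y$, then $\#(X+Y)\geq\#(X+H)+\#(Y+H)-\#H$.
\item (Small sumsets; see \cite[Chapter 1]{nathanson}.) If $X,Y\subseteq\ZZ$ are finite, have at least two elements each, and satisfy $\#(X+Y)\leq\#X+\#Y-1$, then they are arithmetic progressions with the same difference.
\end{itemize}

\section{Periodic matrices}\label{sec:periodic}

From here through Section \ref{sec:hsop} we fix $a\geq 3$ and two integers $0<s<t<a$ coprime to $a$. We work in the ring
\begin{equation*}
P=\CC[\tau_1,\ldots,\tau_a],\qquad \deg\tau_r=r.
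\end{equation*}
An integer is a {\em wall} if it is congruent to $s$ or $t$ modulo $a$. For $i\in\ZZ$, let $i^+$ be the smallest wall with $i^+\geq i$.

\begin{definition}
A position $(i,j)\in\ZZ^2$ is {\em admissible} if $i\leq j\leq i^++a-1$ and it is not of the form $(i,i)$ with $a\mid i$. Let $\M$ be the vector space of $\ZZ\times\ZZ$ matrices $M$ such that $M_{i+a,j+a}=M_{ij}$, the entry $M_{ij}$ is a form in $P$ of degree $j-i$, and $M_{ij}=0$ unless $(i,j)$ is admissible.
\end{definition}

The space $\M$ is finite dimensional. We record that the following positions are admissible:
\begin{equation}\label{eq:admissible}
\begin{array}{ll}
(i,i+r) & \text{for all $i$ and $1\leq r\leq a-1$},\\
(i,i+a) & \text{when $i$ is not a wall},\\
(0,j) & \text{for $1\leq j\leq s+a-1$},\\
(-j,0) & \text{for $1\leq j\leq 2a-t-1$}.
\end{array}
\end{equation}
For the last line, note that $-j>t-2a$ implies $(-j)^+\geq s-a$.

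We regard $M\in\M$ as the endomorphism $z^i\mapsto\sum_jM_{ij}z^j$ of $P[z]$. By periodicity it is linear over $P[w]$, where $w=z^a$. Let $M(w)$ be its $a\times a$ matrix in the basis $1,z,\ldots,z^{a-1}$. Then
\begin{equation}\label{eq:leibniz}
\det M(w)=\sum_\pi\pm\, w^{\frac1a\sum_i(\pi(i)-i)}\prod_iM_{i,\pi(i)}.
\end{equation}
Here $\pi$ runs over the bijections of $\ZZ$ with $\pi(i+a)=\pi(i)+a$, the sign is that of the induced permutation of $\ZZ/a\ZZ$, and $i$ runs over any $a$ consecutive integers.

\begin{lemma}\label{lem:det}
We have $\det M(w)=f_1w+f_2w^2+\cdots+f_{a-1}w^{a-1}$, where $f_j$ is a form of degree $aj$.
\end{lemma}

\begin{proof}
Homogeneity is clear from \eqref{eq:leibniz}, and the constant term vanishes because $M_{00}=0$. To bound the degree in $w$, take $s-a+1\leq i\leq s$. In a nonzero term the $\pi(i)$ are distinct integers that are at most $s+a-1$, so $\sum_i(\pi(i)-i)\leq a(a-1)$.
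\end{proof}

We attach to $M$ the ideal $F=(f_1,\ldots,f_{a-1})$ and a sequence of ideals $I_n$. For $n\geq 0$, let $I_n$ be generated by the $(n+1)\times(n+1)$ minors taken from rows $0,1,\ldots,n$ of $M$. For $n<0$, let $I_n=P$.

\begin{lemma}\label{lem:shift}
For all $n\in\ZZ$ we have $I_{n+1}\subseteq I_n$ and $F\,I_n\subseteq I_{n+a}$.
\end{lemma}

\begin{proof}
The first inclusion is Laplace expansion. For the second we may assume $n\geq -1$, since the case $n=-1$ implies the smaller cases. The ideal $I_{n+a}$ is generated by the maximal minors of the restriction of $M$ to polynomials of degree at most $n+a$ in $z$, and it does not depend on the choice of bases. Fix $\lambda\in\CC$. In the source use the basis
\begin{equation*}
(w-\lambda)z^i\quad(0\leq i\leq n),\qquad 1,z,\ldots,z^{a-1},
\end{equation*}
and in the target use the same list with all $i\geq 0$. Since $M$ commutes with multiplication by $w-\lambda$, the resulting matrix is block triangular. One diagonal block consists of rows $0,\ldots,n$ of $M$, and the other is $M(\lambda)$. Hence $\det M(\lambda)\cdot I_n\subseteq I_{n+a}$. As $\lambda$ varies, the elements $\det M(\lambda)$ span the same vector space as $f_1,\ldots,f_{a-1}$.
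\end{proof}

For example, let $(a,s,t)=(3,1,2)$. One element of $\M$ has
\begin{equation*}
M(w)=\begin{pmatrix}\tau_3w&\tau_1&\tau_2\\ \tau_2w&1&\tau_1\\ \tau_1w&\tau_2w&1\end{pmatrix},\qquad
\begin{aligned}f_1&=\tau_3-2\tau_1\tau_2+\tau_1^3,\\ f_2&=\tau_2^3-\tau_1\tau_2\tau_3.\end{aligned}
\end{equation*}
Here $P/(\tau_1,F)=\CC[\tau_2]/(\tau_2^3)$, and the images of $I_1$ and $I_2$ are $(\tau_2)$ and $(\tau_2^2)$. The three layers of this filtration have Hilbert series $1$, $q^2$ and $q^4$, which are the three germs for $a=3$.

\section{A basis indexed by the box}\label{sec:basis}

Given $\x\in\NN^{a-1}$ with $|\x|=m$, let $r_0\leq\cdots\leq r_{m-1}$ be the list in which each $r$ occurs $x_r$ times. Let $D_\x$ be the minor of $M$ on rows $0,\ldots,m-1$ and columns $r_0<1+r_1<\cdots<m-1+r_{m-1}$, with $D_\x=1$ when $m=0$. Then $D_\x$ is a form of degree $\Tsf(\x)$ that lies in $I_{|\x|-1}$. We write $\tau^\x=\prod_r\tau_r^{x_r}$ and $f^\y=\prod_jf_j^{y_j}$.

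\begin{proposition}\label{prop:basis}
For generic $M\in\M$, the products
\begin{equation}\label{eq:basis}
\tau_a^m f^\y D_\x\qquad(m\in\NN,\ \y\in\NN^{a-1},\ \x\in\Box)
\end{equation}
form a $\CC$-basis of $P$. Moreover, for every wall $n$, the products with $|\x|+a|\y|>n$ form a basis of $I_n$.
\end{proposition}

\begin{proof}
The product \eqref{eq:basis} has the same degree as the monomial $\tau_a^m\tau^{\x+a\y}$, and every monomial has this form exactly once. So the products are a basis if and only if they span $P$. By the graded Nakayama lemma, this happens if and only if the $D_\x$ with $\x\in\Box$ span $P/(\tau_a,F)$. This is an open condition on $M$. Indeed, it is a rank condition in each degree, and only finitely many degrees need to be checked, because a graded quotient of $P$ that vanishes in $a$ consecutive positive degrees vanishes in all higher degrees.

To see that the open set is non-empty, consider the matrix $M^0$ with $M^0_{i,i+r}=\tau_r$ for $1\leq r\leq a-1$ and all other entries zero. Give $\tau_r$ the {\em cost} $r^2$ and extend additively to monomials. In a minor with columns $j_0<\cdots<j_{m-1}$, the term of a permutation $\sigma$ is zero or has cost $\sum_i(j_{\sigma(i)}-i)^2$. By the rearrangement inequality this sum is uniquely minimized by the identity. Thus $D_\x$ equals $\tau^\x$ plus monomials of greater cost. Each term of $f_j$ is a product of $a$ variables whose indices add up to $aj$, so $f_j$ equals $\pm\tau_j^a$ plus monomials of greater cost. Therefore the products \eqref{eq:basis} for $M^0$ are triangular with respect to the monomials in each degree. This proves the first statement. The same triangularity shows that
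\begin{equation}\label{eq:toeplitz}
I_n(M^0)=(\tau_1,\ldots,\tau_{a-1})^{n+1}\qquad\text{for }n\geq 0.
\end{equation}

Now let $M$ lie in the open set above and let $n$ be a wall. If $n<0$ there is nothing to prove, so assume $n>0$. By Lemma \ref{lem:shift} we have $f^\y D_\x\in I_{|\x|+a|\y|-1}$. Hence $I_n$ contains all the products with $|\x|+a|\y|>n$. The remaining products have generating function $(n\Delta)_q/(1-q^a)$, so it suffices to show that this series equals $\Hilb(P/I_n)$.

Since $n$ is a wall, rows $0,\ldots,n$ of $M$ vanish outside columns $1,\ldots,n+a-1$. Thus $I_n$ is the ideal of maximal minors of an $(n+1)\times(n+a-1)$ matrix. It is proper because these minors have positive degree. It contains a power of $F$ by Lemma \ref{lem:shift}, and $F$ has height $a-1$ because $P/(\tau_a,F)$ is finite dimensional. So the Eagon--Northcott theorem applies to $M$. By \eqref{eq:toeplitz} it also applies to $M^0$, and we conclude that
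\begin{equation*}
\Hilb(P/I_n)=\Hilb\bigl(P/(\tau_1,\ldots,\tau_{a-1})^{n+1}\bigr)=\frac{(n\Delta)_q}{1-q^a}.\qedhere
\end{equation*}
\end{proof}

\section{Disjoint cycles}\label{sec:cycles}

This section is purely combinatorial. We begin with a well known consequence of Kneser's theorem.

\begin{lemma}\label{lem:kneser}
Let $X,S\subseteq\ZZ/a\ZZ$ both contain $0$, and suppose that $\#(X+S)\leq\#X+\#S-2$. Then $X\cap(-S)$ contains a nonzero element of the stabilizer $H$ of $X+S$.
\end{lemma}

\begin{proof}
Kneser's theorem gives $\#((X+H)\setminus X)+\#((S+H)\setminus S)\leq\#H-2$. Both $X+H$ and $S+H$ contain $H$. Hence $\#(H\setminus X)+\#(H\setminus(-S))\leq\#H-2$, and $H\cap X\cap(-S)$ has at least two elements.
\end{proof}

Let $\Gamma\subseteq\NN$ be an additive submonoid with $1\notin\Gamma$. Let $S\subseteq\ZZ/a\ZZ$ be the image of $\Gamma\cap[0,a-1]$, and put $k=\#S-1$. Let $G$ be the digraph whose vertices are the {\em nonzero} residues modulo $a$, with an arc $i\to j$ whenever $j-i\in S\setminus\{0\}$. We define two sets of vertices:
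\begin{align*}
\Out&=\{\phantom{-}j\bmod a:\ j\in\Gamma,\ j\leq s+a-1,\ j\neq s\}\setminus\{0\},\\
\In&=\{-j\bmod a:\ j\in\Gamma,\ j\leq 2a-t-1,\ j\neq a-t\}\setminus\{0\}.
\end{align*}
Observe that $s\notin\Out$ and $t\notin\In$. Since $\Gamma$ is closed under addition, we also have
\begin{equation}\label{eq:outin}
\begin{aligned}
S\setminus\{0,s\}&\subseteq\Out,&\qquad (s+S)\setminus\{0,s\}&\subseteq\Out&&\text{if }s\in S,\\
(-S)\setminus\{0,t\}&\subseteq\In,&\qquad (t-S)\setminus\{0,t\}&\subseteq\In&&\text{if }t\in-S.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:paths}
There are $k$ vertex-disjoint directed paths in $G$ from $\Out$ to $\In$.
\end{proposition}

\begin{proof}
Suppose not. By Menger's theorem some set $Z$ of at most $k-1$ vertices meets every such path. Let $A$ be the set of vertices that can be reached from $\Out\setminus Z$ without meeting $Z$, and let $B$ be the set of vertices outside $A\cup Z$. Then
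\begin{equation}\label{eq:cut}
\Out\cap B=\emptyset,\qquad\In\cap A=\emptyset,\qquad\text{no arc goes from $A$ to $B$.}
\end{equation}
By \eqref{eq:outin} we have $B\cap S\subseteq\{s\}$ and $A\cap(-S)\subseteq\{t\}$.

These two intersections cannot both be non-empty. Otherwise $s$ and $a-t$ lie in $\Gamma$. Their sum lies in $\Gamma\cap[1,a-1]$ because $s<t$, and this gives an arc from $t\in A$ to $s\in B$. Now negating all vertices and reversing all arcs carries $G$ to itself. It replaces the data $(s,t,\Out,\In,A,B)$ by $(a-t,a-s,-\In,-\Out,-B,-A)$ and preserves \eqref{eq:cut}. We may therefore assume that
\begin{equation*}
A\cap(-S)=\emptyset.
\end{equation*}

First suppose that $B\cap S=\emptyset$, and let $X=A\cup\{0\}$. Then $X+S$ avoids $B$, so $X+S\subseteq X\cup Z$ and $\#(X+S)\leq\#X+\#S-2$. Since $X\cap(-S)=\{0\}$, this contradicts Lemma \ref{lem:kneser}.

Next suppose that $B\cap S=\{s\}$, and let $X=A\cup\{0,s\}$. By \eqref{eq:outin} and \eqref{eq:cut}, the only element of $B$ in $X+S$ is $s$. So again $X+S\subseteq X\cup Z$, and Lemma \ref{lem:kneser} applies. The only possible nonzero element of $X\cap(-S)$ is $s$, so $s$ stabilizes $X+S$. Because $s$ is coprime to $a$, we get $X+S=\ZZ/a\ZZ$, and hence $B=\{s\}$. The set $A$ is disjoint from $-S$, and it is disjoint from $s-S$ by \eqref{eq:cut}. Therefore
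\begin{equation*}
(-S)\cup(s-S)\subseteq Z\cup\{0,s\}.
\end{equation*}
The right side has at most $k+1=\#S$ elements, so $-S=s-S$. Using once more that $s$ is coprime to $a$, we find $S=\ZZ/a\ZZ$. This contradicts $1\notin\Gamma$.
\end{proof}

For example, let $(a,s,t)=(6,1,5)$ and $\Gamma=\NN\setminus\{1\}$. Then $k=4$, $\Out=\{2,3,4,5\}$ and $\In=\{1,2,3,4\}$. The four paths are the single vertices $2$, $3$, $4$ and the arc $5\to 1$. In the next section we close up such paths into cycles through $0$.

\section{A system of parameters}\label{sec:hsop}

Again let $\Gamma\subseteq\NN$ be a submonoid with $1\notin\Gamma$. Let $\E_\Gamma$ be the affine space of complex $\ZZ\times\ZZ$ matrices $C$ of period $a$ that are supported on admissible positions $(i,j)$ with $j-i\in\Gamma$, and that have $C_{ii}=1$ for $a\nmid i$. We define $\det C(w)$ by \eqref{eq:leibniz}, and we let $\X_\Gamma\subseteq\E_\Gamma$ be the closed set on which this polynomial is identically zero.

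\begin{proposition}\label{prop:codim}
The codimension of $\X_\Gamma$ in $\E_\Gamma$ is at least $\sigma:=\#(\Gamma\cap[1,a])$.
\end{proposition}

\begin{proof}
Let $C_0$ be the diagonal matrix in $\E_\Gamma$. The set $\X_\Gamma$ is stable under the scaling $C_{ij}\mapsto\lambda^{j-i}C_{ij}$, so each of its irreducible components $\mathcal{Y}$ contains $C_0$. We will construct a polynomial map $\phi:\CC^\sigma\to\E_\Gamma$ with
\begin{equation*}
\phi(0)=C_0\qquad\text{and}\qquad\phi^{-1}(\X_\Gamma)=\{0\}.
\end{equation*}
This is enough. The $\dim\E_\Gamma$ equations $C=\phi(y)$ then cut out a single point of $\mathcal{Y}\times\CC^\sigma$, and Krull's height theorem gives $\dim\mathcal{Y}+\sigma\leq\dim\E_\Gamma$.

If $a\notin\Gamma$, take one coordinate $y_r$ for each $r\in\Gamma\cap[1,a-1]$ and set $C_{i,i+r}=y_r$ for all $i$, with all other off-diagonal entries zero. If $r$ is the largest index with $y_r\neq 0$, then the coefficient of $w^r$ in $\det C(w)$ is $\pm y_r^a\neq 0$.

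Now assume $a\in\Gamma$, so that $\sigma=k+1$ in the notation of Section \ref{sec:cycles}. Choose $k$ paths as in Proposition \ref{prop:paths}. Each arc of $G$ corresponds to a position $(i,i+r)$ with $r\in\Gamma\cap[1,a-1]$. Precede each path by a position $(0,j)$ that places its first vertex in $\Out$, and follow it by a position $(-j',0)$ that places its last vertex in $\In$. All of these positions are admissible by \eqref{eq:admissible}. We obtain $k$ cycles in $\ZZ/a\ZZ$ that pass through $0$ and are otherwise disjoint. Call $j-i$ the {\em length} of the position $(i,j)$. The total length of the $m$-th cycle is $\varepsilon_ma$ for some integer $\varepsilon_m\geq 1$.

Call a path {\em exceptional} if all of its vertices lie in $\{s,t\}$. Since $s\notin\Out$ and $t\notin\In$, an exceptional path must be the arc $t\to s$, so there is at most one. The bounds on $j$ and $j'$ force its cycle to have lengths $t$, $a-t+s$ and $a-s$. Hence $\varepsilon_m=2$ for an exceptional path. On every other path we choose a vertex $i_m\notin\{s,t\}$, and we note that $(i_m,i_m+a)$ is admissible.

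Define $C=\phi(y_0,\ldots,y_k)$ by the following entries, extended periodically, with all other off-diagonal entries zero:
\begin{itemize}
\item $C_{0,a}=-y_0^a$;
\item $C_{ij}=-y_m^{\,j-i}$ for each position $(i,j)$ on the $m$-th cycle;
\item $C_{i_m,i_m+a}=-y_m^a$ if the $m$-th path is not exceptional.
\end{itemize}
Put $\delta_m=0$ if the $m$-th path is exceptional and $\delta_m=1$ otherwise. A permutation contributing to $\det C(w)$ is either the identity or one of our $k$ cycles. Therefore
\begin{equation*}
\det C(w)=-\prod_{m=1}^k(1-\delta_my_m^aw)\cdot\left(y_0^aw+\sum_{m=1}^k\frac{(y_m^aw)^{\varepsilon_m}}{1-\delta_my_m^aw}\right).
\end{equation*}
Suppose this is zero, so that the rational function in parentheses vanishes. If $\delta_my_m\neq 0$, then every summand with a pole at $w=y_m^{-a}$ has the same principal part $1/(1-y_m^aw)$ there, and these poles cannot cancel. So $y_m=0$ for every non-exceptional path. What remains is $y_0^aw$, together with a term $y_m^{2a}w^2$ if there is an exceptional path. Hence all of the $y_m$ vanish.
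\end{proof}

\begin{theorem}\label{thm:hsop}
For generic $M\in\M$, the ring $P/(\tau_1,F)$ is finite dimensional.
\end{theorem}

\begin{proof}
The condition is open, since it says that the ring vanishes in some $a$ consecutive positive degrees. So it suffices to find one such matrix in the affine subspace $\M'\subseteq\M$ defined by $M_{ii}=1$ for $a\nmid i$.

Fix a non-empty set $U\subseteq\{2,\ldots,a\}$. Let $T_U$ be the torus of points $\tau\in\CC^a$ whose nonzero coordinates are exactly those indexed by $U$, and let $\Gamma$ be the monoid generated by $U$. At a point $\tau\in T_U$, a form of degree $r$ can take any value if $r\in\Gamma$, and it vanishes otherwise. Thus evaluation at $\tau$ is a surjective affine map $\M'\to\E_\Gamma$. The forms $f_j$ all vanish at $\tau$ exactly when the image of $M$ lies in $\X_\Gamma$. Since $\#(\Gamma\cap[1,a])\geq\#U=\dim T_U$, Proposition \ref{prop:codim} shows that
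\begin{equation*}
\{(M,\tau)\in\M'\times T_U: f_1(\tau)=\cdots=f_{a-1}(\tau)=0\}
\end{equation*}
has dimension at most $\dim\M'$. Every non-empty fiber of its projection to $\M'$ contains a $\CC^\times$-orbit, so the image of the projection is not dense. There are finitely many sets $U$. Hence for generic $M\in\M'$ the origin is the only common zero of $\tau_1,f_1,\ldots,f_{a-1}$.
\end{proof}

\section{Germs and Johnson statistics}\label{sec:johnson}

\begin{proof}[Proof of Theorem \ref{thm:germs}]
If $a=2$ then the slice is either empty or equal to $\{0,1\}$, and the result is clear. For $a\geq 3$, choose $0<s<t<a$ coprime to $a$ so that $b$ and $c$ are both walls. (If $b\equiv c$ modulo $a$, the second residue is arbitrary.) Choose $M\in\M$ satisfying both Proposition \ref{prop:basis} and Theorem \ref{thm:hsop}, and consider the graded $P$-module
\begin{equation*}
N=(I_b+F)/(I_c+F).
\end{equation*}
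The ideal $F$ is spanned by the basis elements \eqref{eq:basis} with $\y\neq 0$. By Proposition \ref{prop:basis}, the elements $\tau_a^mD_\x$ with $m\in\NN$ and $\x\in\Box[b+1,c]$ therefore form a basis of $N$. In particular, multiplication by $\tau_a$ is injective on $N$.

By Theorem \ref{thm:hsop}, some power of $\tau_a$ lies in $(\tau_1,F)$. Since $FN=0$, any element of $N$ that is killed by $\tau_1$ is killed by this power of $\tau_a$, and hence is zero. So $\tau_1$ is also injective on $N$, and
\begin{equation*}
\Hilb(N/\tau_1N)=(1-q)\Hilb(N)=\frac{1-q}{1-q^a}\,(\Box[b+1,c])_q.
\end{equation*}
Finally, $N/\tau_1N$ is a finitely generated module over $P/(\tau_1,F)$, so it is finite dimensional.
\end{proof}

For completeness we include the deduction of Theorem \ref{thm:johnson}, following \cite[Section 9]{armstrong}. A {\em standard set} is a set of $a$ lattice points whose tilted heights are $a$ consecutive integers.

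\begin{proof}[Proof of Theorem \ref{thm:johnson}]
The box is the disjoint union of the slices $\Box[c'+1,c]$, where $c'<c$ run over consecutive members of the set of integers coprime to $a$. By Theorem \ref{thm:germs}, the height generating function of each slice is a sum of polynomials of the form $q^h[a]_q$. So each slice can be partitioned into standard sets. Translating these sets by $a\L$ gives a partition of $\L$ into standard sets, which we call {\em blocks}. Each block contains exactly one point $\x$ of $\R$, and we let $\Jsf(\x)$ be the smallest height in that block. This function is periodic by construction.

Let $b\geq 1$ be coprime to $a$. For $\x\in\Box[c'+1,c]$ and $\y\in\L$, the point $\x+a\y$ lies in $b\Delta$ if and only if $\y\in\NN^{a-1}$ and $|\x|\leq b-a|\y|$. The integer $b-a|\y|$ is coprime to $a$, so it is either at least $c$ or at most $c'$. Thus the condition does not depend on the choice of $\x$ in the slice, and $b\Delta$ is a union of blocks. Summing over these blocks gives
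\begin{equation*}
[a]_q\sum_{\x\in\R\cap b\Delta}q^{\Jsf(\x)}=(b\Delta)_q=\sqbinom{a-1+b}{a-1}_q,
\end{equation*}
which is the Catalan property. Monotonicity follows because $b\Delta\subseteq c\Delta$ for $b<c$.
\end{proof}

The points of $\R\cap\Box$ represent the cosets of $a\L$ in $\R$. Johnson \cite[Conjecture 4.6]{johnson} asked for a statistic on these cosets satisfying two identities of the following kind. Armstrong \cite[Theorems 7.3 and 7.5]{armstrong} showed that any Johnson statistic would provide one.

\begin{corollary}\label{cor:age}
For every $a\geq 2$ there is a function $\iota:\R\cap\Box\to\NN$ such that
\begin{align*}
\sum_{\x\in\R\cap\Box}q^{\iota(\x)}&=[a]_{q^2}[a]_{q^3}\cdots[a]_{q^{a-1}},\\
\sum_{\x\in\R\cap\Box}q^{\iota(\x)}\sqbinom{a-1+\lfloor(b-|\x|)/a\rfloor}{a-1}_{q^a}&=\Cat(a,b)_q
\end{align*}
for all $b\geq 1$ coprime to $a$. Terms with $|\x|>b$ in the second sum are zero.
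\end{corollary}

\begin{proof}
Restrict the statistic $\Jsf$ constructed above to $\R\cap\Box$. The first identity holds because $\Box$ is a union of blocks and $(\Box)_q=\prod_{i=1}^{a-1}[a]_{q^i}$. For the second, split the sum in the Catalan property into cosets of $a\L$ and use periodicity.
\end{proof}

In the same way, the analogue of Brion's theorem in \cite[Theorem 7.6]{armstrong}, which assumes a Johnson statistic, now applies to every $a$.

\section{Non-coprime parameters}\label{sec:noncoprime}

Let $\a=(a_1,\ldots,a_m)$ be a list of positive integers with sum $a$. For $b\geq 1$, define
\begin{equation*}
\Orb(\a,b)_q=\frac{1}{[a+b]_q}\sum_{d\mid\gcd(\a,b)}\mu(d)\sqbinom{(a+b)/d}{a_1/d,\ldots,a_m/d,\,b/d}_{q^d}.
\end{equation*}
When $q$ is a prime power, this counts the free orbits of a Singer cycle on partial flags \cite[Section 9]{rsw}. Its coefficients are non-negative by Prellberg's theorem \cite{prellberg}, although we will not need this.

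\begin{theorem}\label{thm:flags}
If $1\leq b<c$ and $\gcd(\a,b)=\gcd(\a,c)$, then
\begin{equation*}
\Orb(\a,c)_q-\Orb(\a,b)_q\in\NN[q].
\end{equation*}
\end{theorem}

Theorem \ref{thm:noncoprime} follows from the case $m=1$. Indeed, exchanging the two sums in the definition of $\Cat(a,b;k)_q$ gives
\begin{equation*}
\Cat(a,b;k)_q=\sum_{\ell\mid\gcd(a,b,k)}\Orb(a/\ell,b/\ell)_{q^\ell}.
\end{equation*}

The proof of Theorem \ref{thm:flags} uses a finite band matrix with no periodicity. Put $g=\gcd(\a,b)$. We assume $a\geq 2$, since both polynomials equal $1$ when $a=1$. In this section $P$ denotes the polynomial ring in the $a$ variables
\begin{equation*}
\tau_{l,r}\qquad(1\leq l\leq m,\ 1\leq r\leq a_l),\qquad\deg\tau_{l,r}=r.
\end{equation*}
For a set $U$ of variables, let $T_U$ be the torus of points whose nonzero coordinates are exactly those in $U$. For $d\mid g$, let $U_d$ be the set of the $a/d$ variables whose degrees are divisible by $d$, and let $J_d$ be the ideal generated by the other variables. Every form whose degree is not divisible by $d$ lies in $J_d$.

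Consider matrices with rows $0,\ldots,c$ and columns $1,\ldots,c+a-1$. Call a position $(i,j)$ {\em free} if $1\leq j-i\leq a$ and $(i,j)\neq(b,b+a)$. Let $\M$ be the affine space of matrices with $M_{jj}=1$ for $1\leq j\leq c$, with a form of degree $j-i$ in each free position $(i,j)$, and with zeros elsewhere. Given $M\in\M$ and $n\in\{b,c\}$, define forms by $v_0=1$ and
\begin{equation*}
v_j=-\sum_{i<j}v_iM_{ij}\quad(1\leq j\leq c),\qquad h_{n,j}=\sum_{i\leq n}v_iM_{ij}\quad(n<j<n+a).
\end{equation*}
Both $v_j$ and $h_{n,j}$ have degree $j$. Let $I_n$ be the ideal generated by the $a-1$ forms $h_{n,j}$.

For every $j>b$, the sum $\sum_{i\leq b}v_iM_{ij}$ is either $h_{b,j}$ or zero. By induction it follows that $v_j\in I_b$ for $b<j\leq c$, and hence
\begin{equation*}
I_c\subseteq I_b.
\end{equation*}
Note also that a point $\tau$ lies in the zero set $V(I_c)$ if and only if $uM(\tau)=0$ for some complex row vector $u=(u_0,\ldots,u_c)$ with $u_0=1$.

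\begin{lemma}\label{lem:support}
For generic $M$, the set $V(I_c)\setminus\{0\}$ is a finite union of $\CC^\times$-orbits, each contained in $T_{U_d}$ for some $d\mid g$.
\end{lemma}

\begin{proof}
Fix a non-empty set $U$ of variables. Let $\Gamma$ be the monoid generated by their degrees, and let $\Sigma=\Gamma\cap[1,a]$. We first check that $\#U\leq\#\Sigma$. Let $\rho_l$ be the largest $r$ with $\tau_{l,r}\in U$, or zero if there is none. Then $\tau_{l,r}\mapsto\rho_1+\cdots+\rho_{l-1}+r$ is an injection from $U$ to $\Sigma$.

Now fix a set $A\subseteq[0,c]$ containing $0$, with largest element $e$. Let $\mathcal{Y}$ be the variety of triples $(M,\tau,u)$ such that $\tau\in T_U$, the vector $u$ has support $A$, $u_0=1$ and $uM(\tau)=0$. Suppose that $\mathcal{Y}$ dominates $\M$. Let $B$ be the set of columns $j$ that contain a free position $(i,j)$ with $i\in A$ and $j-i\in\Sigma$. For fixed $(\tau,u)$, each $j\in B$ imposes a non-trivial affine condition on column $j$ of $M$. Hence
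\begin{equation*}
\dim\mathcal{Y}\leq\dim\M+\#U+\#A-1-\#B.
\end{equation*}
If $j\geq 1$ is not in $B$, then the equation from column $j$ forces $j\notin A$. So we have a disjoint union
\begin{equation}\label{eq:columns}
(A\setminus\{0\})\sqcup(e+\Sigma')\subseteq B,
\end{equation}
where $\Sigma'=\Sigma\setminus\{a\}$ if $e\in\{b,c\}$, and $\Sigma'=\Sigma$ otherwise. This gives
\begin{equation*}
\dim\mathcal{Y}\leq\dim\M+\#U-\#\Sigma'\leq\dim\M+1.
\end{equation*}
On the other hand, every non-empty fiber over $\M$ contains a $\CC^\times$-orbit. So equality holds throughout. The generic fiber is therefore a finite union of orbits, and moreover $\#U=\#\Sigma$, $a\in\Sigma$, $e\in\{b,c\}$, and \eqref{eq:columns} is an equality.

We claim that $\Sigma=\{d,2d,\ldots,a\}$ for some $d$ dividing $e$. If $\Sigma'$ is empty, then every nonzero element of $A$ lies in $A+a$, so we can take $d=a$. Otherwise the sumset $A+(\Sigma'\cup\{0\})$ lies in $B\cup\{0\}$, which has $\#A+\#\Sigma'$ elements. Both summands have at least two elements, so they are arithmetic progressions starting at $0$ with a common difference $d$. Then $d\mid e$ and $B\subseteq d\ZZ$. The position $(0,a)$ is free, so $a\in B$ and $d\mid a$. Since $d\in\Gamma$, the claim follows.

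Thus $U$ consists of $a/d$ variables whose degrees are divisible by $d$. There are only $\sum_l\lfloor a_l/d\rfloor$ such variables, so $d$ divides every $a_l$. Hence $d$ divides $\gcd(\a,e)=g$, and $U=U_d$.
\end{proof}

\begin{lemma}\label{lem:local}
For generic $M$ the following holds. If $d>1$ divides $g$ and $\tau^*\in V(I_c)\cap T_{U_d}$, then $J_d\subseteq I_c$ in the local ring at $\tau^*$.
\end{lemma}

\begin{proof}
There are $a-a/d$ forms $h_{c,j}$ with $d\nmid j$, and they lie in $J_d$. By Nakayama's lemma it suffices to show that their square Jacobian matrix with respect to the variables outside $U_d$ is invertible at $\tau^*$.

On $T_{U_d}$ we have $v_i=0$ for $d\nmid i$. So the set $V(I_c)\cap T_{U_d}$ depends only on the entries $M_{ij}$ with $d\mid i$ and $d\mid j$. Fix these entries generically. By Lemma \ref{lem:support} there are then finitely many points $\tau^*$ to consider, up to scaling. For each of them the Jacobian determinant is a polynomial in the coefficients of the remaining entries. It is enough to show that this polynomial is nonzero, for then the constructible set of bad matrices is not dense.

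Let $e$ be the largest index with $v_e(\tau^*)\neq 0$. It is a multiple of $d$. Choose the remaining free entries to be zero, except for
\begin{align*}
M_{i,i+a}&=\tau_{1,d}^{a/d}&&\text{for $e<i<c$ and $d\nmid i$},\\
M_{e,\,e+\alpha_l+r}&=\tau_{l,r}\,\tau_{1,d}^{\alpha_l/d}&&\text{for }\tau_{l,r}\notin U_d,
\end{align*}
where $\alpha_l=a_1+\cdots+a_{l-1}$. These positions are free because $d$ divides $b$, $c$ and every $a_l$. Let a dot denote the derivative at $\tau^*$ along a vector in the kernel of the Jacobian. Then $\dot vM(\tau^*)+v(\tau^*)\dot M$ vanishes in every column $j$ with $d\nmid j$. For $e<i<c$ and $d\nmid i$, column $i+a$ gives
\begin{equation*}
\dot v_{i+a}+\dot v_i\,M_{i,i+a}(\tau^*)=0,
\end{equation*}
where $\dot v_j$ means zero for $j>c$. By descending induction, all of these $\dot v_i$ vanish. Column $e+\alpha_l+r$ now gives $v_e(\tau^*)\dot M_{e,\,e+\alpha_l+r}=0$, and so $\dot\tau_{l,r}=0$. Thus the kernel is trivial.
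\end{proof}

From now on $M$ is generic. Let $J$ be the intersection of the ideals $J_p$ over the primes $p\mid g$, with $J=P$ if $g=1$. For $n\in\{b,c\}$, define
\begin{equation*}
K_n=(J+I_n)/I_n.
\end{equation*}

\begin{lemma}\label{lem:koszul}
We have $\Hilb(K_n)=\Orb(\a,n)_q/(1-q)$.
\end{lemma}

\begin{proof}
Let $\K$ be the Koszul complex of the forms $h_{n,j}$ over $P$, with exterior generators $\xi_j$ of internal degree $j$. For $d\mid g$, let $\K_d$ be the Koszul complex over $P/J_d$ of the $a/d-1$ forms $h_{n,j}$ with $d\mid j$. It is the quotient complex of $\K$ obtained by killing every monomial that involves a generator $\tau_{l,r}$ or $\xi_j$ of degree not divisible by $d$. By Lemma \ref{lem:support} and the inclusion $I_c\subseteq I_n$, these forms cut out a set of dimension at most one in a space of dimension $a/d$. So they are a regular sequence. Thus $\K_d$ has no homology in positive homological degree, and its Euler characteristic is
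\begin{equation*}
\frac{\prod_{j=1}^{a/d-1}(1-q^{n+dj})}{\prod_{l}\prod_{r=1}^{a_l/d}(1-q^{dr})}=\frac{1}{1-q^{a+n}}\sqbinom{(a+n)/d}{a_1/d,\ldots,a_m/d,\,n/d}_{q^d}.
\end{equation*}
Let $\K'\subseteq\K$ be the intersection of the kernels of the maps $\K\to\K_p$ over the primes $p\mid g$. With the usual alternating signs we have a sequence of complexes
\begin{equation*}
0\to\K'\to\K\to\bigoplus_p\K_p\to\bigoplus_{p<p'}\K_{pp'}\to\cdots\to 0.
\end{equation*}
This is exact: each monomial contributes either an isomorphism from $\K'$ to $\K$, or the augmented cochain complex of the simplex on the primes $p$ for which it survives in $\K_p$. Break the sequence into short exact sequences and work from the right. We find that every kernel has no homology in positive degree, and that $H_0(\K')\to H_0(\K)=P/I_n$ is injective. The part of $\K'$ in homological degree zero is $J$, so $H_0(\K')\cong K_n$. Taking Euler characteristics gives the formula.
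\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flags}]
The ring $P/I_c$ is a complete intersection of dimension one, so its associated primes are the ideals of the orbits in Lemma \ref{lem:support}. If such an orbit lies in $T_{U_d}$ with $d>1$, then $K_c$ vanishes locally along it, by Lemma \ref{lem:local} and the inclusion $J\subseteq J_d$. So every associated prime of the submodule $K_c\subseteq P/I_c$ comes from an orbit in $T_{U_1}$, where $\tau_{1,1}$ does not vanish. Therefore $\tau_{1,1}$ is injective on $K_c$.

Since $I_c\subseteq I_b$, there is a surjection $K_c\to K_b$. Let $N$ be its kernel. Then $\tau_{1,1}$ is injective on $N$, and $N/\tau_{1,1}N$ is finite dimensional because $N$ has Krull dimension at most one. By Lemma \ref{lem:koszul},
\begin{equation*}
\Hilb(N/\tau_{1,1}N)=(1-q)\bigl(\Hilb(K_c)-\Hilb(K_b)\bigr)=\Orb(\a,c)_q-\Orb(\a,b)_q.\qedhere
\end{equation*}
\end{proof}

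\section{Further questions}\label{sec:questions}

\subsection{Ribbon partitions}
Conjecture 10.2 of \cite{armstrong} asks for more than Theorem \ref{thm:germs}. It asks that the standard sets be saturated chains in Young's lattice, and it is verified there for $a\leq 5$. We have not been able to prove or disprove it. Our argument controls the number of standard sets that start at each height, but it does not see the cover relations. There is a similar gap between unimodality and symmetric chain decompositions of the lattice of partitions in a rectangle; see \cite{wen} for recent progress on that problem.

\subsection{Explicit statistics}
The Johnson statistics of Section \ref{sec:johnson} can be computed by the greedy algorithm of \cite{armstrong}, which is now known to succeed for every $a$. They depend on many choices, and we do not have a closed formula for any of them. One approach would be to find an explicit matrix $M$ and an explicit subset of the minors $D_\x$ that gives a basis of $N/\tau_1N$.

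\subsection{Other Weyl groups}
Armstrong \cite[Section 11.3]{armstrong} also proposes Johnson statistics for other root systems. Our matrices rely on the fact that the degrees $2,3,\ldots,a$ of type $A_{a-1}$ are consecutive, and we make no claim about the other types.

\end{document}
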